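# Two boundary Hecke algebras and tensor space at nongeneric parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The affine Hecke algebra $H_k$ of type $C_k$ acts on $M\otimes N\otimes V^{\otimes k}$ when $M$ and $N$ are rectangular $U_q\mathfrak{gl}_n$-modules. Daugherty and Ram identified the resulting representations for finite-dimensional $M$ and $N$ under genericity conditions. We remove the condition on the rectangles and allow simple parabolic Verma modules, so that the boundary parameters are arbitrary. We also treat roots of unity, subject to a bound on hook lengths. In these cases $H_k$ and the center of the quantum group generate the centralizer on each block. The multiplicity spaces are irreducible, and their characters are determined by paths and tilting multiplicities. For dominant weights, irreducibility holds for every pair of simple highest weight modules on which $H_k$ acts. An example for $\mathfrak{gl}_4$ shows that dominance cannot be dropped in that generality.

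*AMS subject classifications:* 20C08 (17B10, 17B37)

## 1. Introduction

This paper studies the representations of the affine Hecke algebra $H_k$ of type $C_k$ that occur in
$$\mathbb T_k=M\otimes N\otimes V^{\otimes k}.$$
Here $V$ is the vector representation of $U=U_q\mathfrak{gl}_n$, and $M=L(a\varpi_c)$ and $N=L(b\varpi_d)$ are simple modules with rectangular highest weights. Daugherty and Ram [DR] constructed the action, with parameters $t_0=-q^{2(b+d)}$ and $t_k=-q^{2(a+c)}$. Their main result [DR, Theorem 5.5] identifies the space $B_k^\lambda$ of highest weight vectors of weight $\lambda$ as an irreducible calibrated module. It assumes that
$$q\text{ is not a root of unity},\qquad a,b\in\mathbb Z_{>0},\qquad (a+c)-(b+d)\notin\{0,\pm1,\pm2\}.$$
They ask for an extension to category $\mathcal O$, and they suggest adjoining the center of $U$ to $H_k$.

The degenerate analogue of their construction is in [Da]. For $n=2$, the case of two generic Verma modules was conjectured in [CGS] and proved in [CGJS], and nongeneric two boundary Temperley–Lieb algebras are studied by other methods in [BDDMP]. Much more is known with one pole; see [AS, Su, OR, BK, LV, PZ].

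We take $1\le d\le c<n$, since $\check R_{M,N}$ interchanges the poles. When $q$ is not a root of unity, we take $a$ to be an integer whenever $q^{2a}\in q^{2\mathbb Z}$, and likewise for $b$. This only twists by a one-dimensional module. Call $a$ *exceptional* if it is an integer with $-\min(c,n-c)<a<0$, and define exceptional $b$ using $d$. We work in two settings:

**(A)** $q$ is not a root of unity, and $a,b\in\mathbb C$ are not exceptional.

**(B)** $q^2$ has finite order $\ell\ge2$, $\;a,b\in\mathbb Z_{\ge0}$, $\;a+c\le\ell$, and $b+d\le\ell$.

Every pair $(t_0,t_k)\in(\mathbb C^\times)^2$ occurs in (A). Tensor space need not be semisimple, so we also consider the quotient $D_k^\lambda$ of $B_k^\lambda$ by the radical of the contravariant form. The results are as follows.

1. In (A) and (B), $H_k$ and the center of $U$ generate a dense subalgebra of $\operatorname{End}_U(\mathbb T_k)$ (Theorem 5.2).
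2. In (A) and (B), each $D_k^\lambda$ is zero or irreducible, and the decomposition numbers of $B_k^\lambda$ are tilting multiplicities. This is the main result, Theorem 6.2. Corollary 6.3 gives the identification of [DR] for all pairs of rectangles.
3. If $q$ is not a root of unity and $\lambda$ is dominant, then $B_k^\lambda$ is zero or irreducible for *all* simple highest weight modules $M,N$ for which $H_k$ acts (Theorem 6.4).
4. Irreducibility of $D_k^\lambda$ can fail at exceptional values, and also when $a+c=\ell+1$ (Examples 1 and 2).

We do not describe $D_k^\lambda$ for general exceptional values and nondominant $\lambda$. Nor do we claim that every irreducible $H_k$-module occurs in tensor space.

The method has three steps. Section 3 shows that the algebra generated by $H_k$ and the center is stable under closing a strand, as in the Markov traces of [OR] and the skein calculus of [Br]. Section 4 shows that every intertwiner on one pole is given by tangles. This is a form of Kostant's problem, for which see [JL, KST]. Section 5 approximates intertwiners on two poles by composites of intertwiners on one pole. The applications in Section 6 use the tilting argument of [AST] and the projectivity argument of [BG]. Example 1 is built from the $\mathfrak{sl}_4$ counterexample to Kostant's problem in [MS, KM].

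## 2. The two boundary Hecke algebra and tensor space

This section fixes notation and lists the known facts that we use. Throughout, $q^2\ne1$, a logarithm of $q$ is fixed, and $\xi=q-q^{-1}$.

### 2.1 The algebra $H_k$

The facts in this subsection are from [DR, §2]. The group of braids with $k$ strands and two poles has generators $X_1,Y_1,T_1,\dots,T_{k-1}$. For $a_1,a_2,b_1,b_2\in\mathbb C^\times$, the algebra $H_k$ is the quotient of its group algebra by
$$(X_1-a_1)(X_1-a_2)=(Y_1-b_1)(Y_1-b_2)=(T_i-q)(T_i+q^{-1})=0.\tag{2.1}$$
The elements $Z_1=X_1Y_1$ and $Z_{i+1}=T_iZ_iT_i$ commute, and $Z_{k+1}$ commutes with $H_k$. One has $H_k=\mathbb C[Z_1^{\pm1},\dots,Z_k^{\pm1}]H_k^{\rm fin}$, where $H_k^{\rm fin}$ is the finite Hecke algebra generated by $Y_1$ and the $T_i$. For $j\ge0$,
$$Z_{k+1}^jT_k=T_kZ_k^j+\xi\sum_{i=1}^jZ_k^{j-i}Z_{k+1}^i,\tag{2.2}$$
and $Z_{k+1}^jT_k-T_kZ_k^j\in\mathbb C[Z_k^{\pm1},Z_{k+1}^{\pm1}]$ for every $j\in\mathbb Z$.

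Put $W_i=-(a_1a_2b_1b_2)^{-1/2}Z_i$ and $T_0=b_1^{-1/2}(-b_2)^{-1/2}Y_1$. Then $W_1T_0^{-1}$ is a multiple of $X_1$. With $\alpha=t_0^{1/2}-t_0^{-1/2}$ and $\beta=t_k^{1/2}-t_k^{-1/2}$,
$$T_0-T_0^{-1}=\alpha,\qquad T_0W_1=W_1^{-1}T_0+\alpha W_1+\beta.\tag{2.3}$$
The intertwiners are $\tau_i=T_i-f_i$, where
$$f_0=\frac{\alpha+\beta W_1^{-1}}{1-W_1^{-2}},\qquad f_i=\frac{\xi}{1-W_iW_{i+1}^{-1}}\quad(i\ge1).$$
Where defined, they satisfy the braid relations and move generalized weight spaces by the generators $s_i$ of the group $\mathcal W_0$ of signed permutations. Their squares $g_i=\tau_i^2$ are $s_i$-invariant rational functions of the $W_j$.

We say that a weight is $x\in\mathbb C^k$ if $W_i$ has eigenvalue $-q^{2x_i}$. For rectangular modules the parameters are $(a_1,a_2,b_1,b_2)=(q^{2a},q^{-2c},q^{2b},q^{-2d})$. Then $g_i$, for $i\geq1$, vanishes exactly when $q^{2(x_i-x_{i+1})}=q^{\pm2}$. Where it is defined, $g_0$ vanishes exactly when $q^{2x_1}\in\{q^{\pm2r_1},q^{\pm2r_2}\}$, with
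$$r_1=\tfrac12(a+c-b-d),\qquad r_2=\tfrac12(a+c+b+d).$$

### 2.2 Quantum groups and $R$-matrices

The coproduct of $U$ is $E_i\mapsto E_i\otimes K_i+1\otimes E_i$, $\;F_i\mapsto F_i\otimes1+K_i^{-1}\otimes F_i$. Modules are graded by $\mathbb C^n$, have finite-dimensional weight spaces, and have weights bounded above. At roots of unity we use Lusztig's form and finite-dimensional modules only. The letters $G,G'$ denote finite-dimensional modules with integer weights. We write $V^m=V^{\otimes m}$ and $\varpi_c=\varepsilon_1+\dots+\varepsilon_c$.

The braiding $\check R_{A,B}\colon A\otimes B\to B\otimes A$ is the flip composed with $q^{\langle\mathrm{wt},\mathrm{wt}\rangle}(1+\xi\sum_iE_i\otimes F_i+\cdots)$. Put $\check R^2_{A,B}=\check R_{B,A}\check R_{A,B}$. We use the following standard facts; see [OR, §2] for the first two.

- The twist $\theta$ commutes with all $U$-maps and acts on a highest weight module of weight $\lambda$ by $q^{\langle\lambda,\lambda+2\rho\rangle}$. It satisfies $\theta_{A\otimes B}=\check R^2_{A,B}(\theta_A\otimes\theta_B)$. So $\check R^2_{A,V}$ acts by $q^{2(\nu_j+1-j)}$ on a factor of highest weight $\nu+\varepsilon_j$ that comes from a factor of $A$ of highest weight $\nu$.
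- There is a contravariant duality $A\mapsto A^\vee$, defined by an anti-involution $\sigma$ that respects the coproduct. Products of contravariant forms are contravariant, and $\check R_{A,B}$ is adjoint to $\check R_{B,A}$.
- $\operatorname{End}_U(V^m)$ is generated by the operators $T_i=\check R_{V,V}$, for every $q$ [Ji, DPS].
- Suppose $q$ is not a root of unity. Two weights that differ by an element of the root lattice have the same central character exactly when their multisets $\{q^{2(\lambda_j-j)}\}$ agree. We then call them *linked*.

Let $\mathrm{coev}\colon\mathbb C\to G\otimes G^*$ and $\mathrm{ev}'\colon G\otimes G^*\to\mathbb C$ be the duality maps. For $\phi\in\operatorname{End}_U(A\otimes G)$ and a module $B$, put
$$\hat\phi=(\phi\otimes1)(1\otimes\mathrm{coev}),\qquad \operatorname{tr}\phi=(1\otimes\mathrm{ev}')\hat\phi,\qquad \phi^B=(1\otimes\check R_{G,B})(\phi\otimes1_B)(1\otimes\check R_{G,B})^{-1}.$$
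Naturality of the braiding gives
$$(1\otimes\check R_{G\otimes G^*,B})(\hat\phi\otimes1_B)=\widehat{\phi^B},\qquad \operatorname{tr}(\phi^B)=\operatorname{tr}(\phi)\otimes1_B,\tag{2.4}$$
and the same identities hold for the opposite braiding. The partial trace is an $\operatorname{End}_U(A)$-bimodule map, and $\operatorname{tr}(\check R_{V,V}^{\pm1})$ is a scalar.

The action $\Phi$ of [DR, Proposition 5.1] on $\mathbb T_k$ is given by
$$X_1=(\check R^2_{M,V})^N,\qquad Y_1=1\otimes\check R^2_{N,V},\qquad T_i=\check R_{V,V},\qquad\text{so that}\quad Z_i=\check R^2_{\mathbb T_{i-1},V}.$$
Let $\mathcal Z_k\subseteq\operatorname{End}_U(\mathbb T_k)$ be generated by the operators $\operatorname{tr}(Z_{k+1}^j)$, $j\in\mathbb Z$. These come from the center of $U$, and they act on $B_k^\lambda$ by scalars. Define
$$\mathcal A_k=\mathcal Z_k\,\Phi(H_k).$$
The extra central generator $W_0$ of the extended algebra of [DR] is a multiple of $\theta_{\mathbb T_k}$. It is therefore a scalar on $B_k^\lambda$, and we omit it.

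### 2.3 Rectangular modules

Let $U_c$ be the Levi subalgebra obtained by omitting $E_c$ and $F_c$. Over $U_c$ we have $V=V_+\oplus V_-$ with $\dim V_+=c$. Suppose $q$ is not a root of unity, and let $\tilde L=\tilde L(a\varpi_c)$ be the parabolic Verma module induced from the one-dimensional module $\mathbb Cv$ of weight $a\varpi_c$. By the Cauchy identity,
$$\tilde L\cong\bigoplus_\nu\ \mathbb Cv\otimes S_\nu(V_+)^*\otimes S_\nu(V_-)\qquad\text{as $U_c$-modules}.\tag{2.5}$$
The sum is over partitions $\nu$ with at most $\min(c,n-c)$ parts. We call the summands *types*. The type $\nu$ has degree $|\nu|$ in $F_c$.

The module $\tilde L\otimes V$ has a filtration with two factors, on which $\check R^2$ acts by $q^{2a}$ and $q^{-2c}$. So (2.1) holds on $\mathbb T_k$. At roots of unity the same argument applies to the Weyl module.

**Lemma 2.1.** *If $a$ is not exceptional and $a\notin\mathbb Z_{\ge0}$, then $\tilde L$ is simple.*

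*Proof.* If not, the highest weight $\mu$ of some type with $s\ge1$ parts is linked to $a\varpi_c$. The number $-c-s$ occurs among the last $n-c$ numbers $\lambda_j-j$ for $\lambda=a\varpi_c$, but not for $\lambda=\mu$. So $q^{2(-c-s)}$ is one of the new values among the first $c$. These have the form $q^{2(a-c-u)}$ with $u\ge1$. Hence $a=u-s>-\min(c,n-c)$, a contradiction. ∎

Thus in (A) each of $M,N$ is either finite-dimensional or a simple parabolic Verma module.

## 3. Tangles with two poles

In this section $M$ and $N$ are any highest weight modules for which (2.1) holds. We show that closing strands produces nothing outside $\mathcal A_k$.

**Proposition 3.1.** *$\mathcal A_k\otimes1\subseteq\mathcal A_{k+1}$ and $\operatorname{tr}(\mathcal A_{k+1})\subseteq\mathcal A_k$.*

*Proof.* Let $k\ge1$, $j>0$ and $T=T_k$. Put $z_j=\operatorname{tr}(Z_{k+1}^j)$ and $z_j'=\operatorname{tr}(Z_k^j)\otimes1$. By (2.2),
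$$Z_{k+1}^j=TZ_k^jT^{-1}+\xi\sum_{i=1}^jZ_k^{j-i}Z_{k+1}^iT^{-1},\qquad Z_{k+1}^iT^{-1}=TZ_k^i+\xi\sum_{h=1}^{i-1}Z_k^{i-h}Z_{k+1}^h.$$
Taking traces and using (2.4) gives
$$z_j-z_j'\in\mathbb C[Z_k]+\sum_{0<h<j}\mathbb C[Z_k]z_h.$$
Inverting $T$, $Z_k$ and $Z_{k+1}$ treats $j<0$. Therefore
$$\mathbb C[Z_k^{\pm1}]\,\mathcal Z_k=\mathbb C[Z_k^{\pm1}]\,(\mathcal Z_{k-1}\otimes1)\qquad\text{for all }k\ge1.$$
This proves the first inclusion. It also reduces the second to $\operatorname{tr}\Phi(H_{k+1})\subseteq\mathcal A_k$, which we prove by induction on $k$.

Let $k=0$ and $W=W_1$. The algebra $H_1$ is spanned by the $W^j$ and $W^jT_0$, and $\operatorname{tr}(W^j)\in\mathcal Z_0$. Since $\theta_{\mathbb T_1}$ is central, conjugation by $W^{-1}$ on $\operatorname{End}_U(\mathbb T_1)$ equals conjugation by $\theta_{M\otimes N}\otimes1$. Since $\theta_{M\otimes N}$ is also central, $\operatorname{tr}(W\phi)=\operatorname{tr}(\phi W)$ for every $\phi$. By (2.3),
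$$WT_0-T_0W=(W-W^{-1})T_0-\alpha W-\beta.$$
Hence $\operatorname{tr}\big(p(W)(W-W^{-1})T_0\big)\in\mathcal Z_0$ for every Laurent polynomial $p$. It remains to consider $\operatorname{tr}(T_0)$ and $\operatorname{tr}(WT_0)=\operatorname{tr}(WT_0^{-1})+\alpha\operatorname{tr}(W)$. These lie in $\mathcal Z_0$, because $\operatorname{tr}(Y_1)$ and $\operatorname{tr}(X_1)$ are scalars by (2.4).

Let $k\ge1$, and put $Y^{(k+1)}=T_k\cdots T_1Y_1T_1^{-1}\cdots T_k^{-1}$. The Weyl group of type $C_k$ has three double cosets in that of type $C_{k+1}$. It follows that $H_{k+1}$ is generated as an $H_k$-bimodule by
$$Z_{k+1}^j,\qquad Z_{k+1}^jT,\qquad Z_{k+1}^jY^{(k+1)}\qquad(j\in\mathbb Z).$$
The first two have traces in $\mathcal A_k$ by (2.2), and hence so does $Z_{k+1}^jT^{-1}$. For the third, (2.2) gives
$$Z_{k+1}^jY^{(k+1)}\in TZ_k^jY^{(k)}T^{-1}+\sum_{i\in\mathbb Z}H_k\,Z_{k+1}^iT^{-1}.$$
The first term has trace $\operatorname{tr}(Z_k^jY^{(k)})\otimes1$, which lies in $\mathcal A_{k-1}\otimes1$ by induction. ∎

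The *tangle maps* form the smallest class of $U$-maps $M\otimes N\otimes G\to M\otimes N\otimes G'$ with the following properties:

- it contains $X_1^{\pm1}$, $Y_1^{\pm1}$, and $1\otimes1\otimes\psi$ for every $U$-map $\psi\colon G\to G'$;
- it is closed under linear combinations, composition, and tensoring on the right with identity maps.

Tangle maps for a single pole $L$ are defined in the same way, with $(\check R^2_{L,V})^{\pm1}$ in place of $X_1^{\pm1}$ and $Y_1^{\pm1}$.

**Proposition 3.2.** *Every tangle map $\mathbb T_k\to\mathbb T_k$ lies in $\mathcal A_k$.*

*Proof.* We first show that every tangle map is a sum of maps
$$(1\otimes1\otimes\psi)(\hat h\otimes1_G),\qquad h\in\Phi(H_p),\quad\psi\colon V^p\otimes(V^p)^*\otimes G\to G'.$$
The generators have this form, and tensoring with an identity map preserves it. For compositions, let $h\in\Phi(H_p)$ and $h'\in\Phi(H_{p'})$. By (2.4), up to a braiding of the finite-dimensional factors, $(\hat h'\otimes1)\hat h$ equals $\widehat{h''}$, where $h''=(h')^{V^p}(h\otimes1)\in\Phi(H_{p+p'})$.

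Now take $G=G'=V^k$. By (2.4), such a map can be written as $(1\otimes1\otimes\psi')\widehat{h^{V^k}}$ with $\psi'\colon V^{k+p}\otimes(V^p)^*\to V^k$. By duality, $\psi'=(1\otimes\mathrm{ev}')(g\otimes1)$ for some $g\in\operatorname{End}_U(V^{k+p})$, and $g$ is a polynomial in the $T_i$. So the map is the $p$-fold partial trace of $g\,h^{V^k}\in\Phi(H_{k+p})$. Apply Proposition 3.1. ∎

## 4. Intertwiners on one pole

This section shows that, for the modules we need, tangles give all the intertwiners on one pole.

A *mixed tensor module* is a finite direct sum of summands of tensor products of copies of $V$ and $V^*$. If $q$ is not a root of unity, every $G$ is one. Call a highest weight module $L$ *full* if every $U$-map $L\otimes G\to L\otimes G'$, for mixed tensor modules $G$ and $G'$, is a tangle map. By bending strands, it suffices to check this for maps $L\to L\otimes G$, or for endomorphisms of the modules $L\otimes V^m$.

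### 4.1 Restriction to the highest weight vector

Suppose $q$ is not a root of unity. If the weights of a module lie below a fixed weight $\omega$, the *depth* of a weight $\mu$ is the height of $\omega-\mu$. Depths add in tensor products. Let $v^*$ be the coordinate function of the highest weight vector of $\tilde L^\vee$.

**Lemma 4.1.** *The map $\phi\mapsto\bar\phi=(v^*\otimes1)\phi(v\otimes-)$ is a bijection*
$$\operatorname{Hom}_U(\tilde L\otimes A,\ \tilde L^\vee\otimes A')\longrightarrow\operatorname{Hom}_{U_c}(A,A').$$
*Moreover, $\phi$ vanishes in depth $\le s$ if and only if $\bar\phi$ does. The same statements hold with $\tilde L$ on the right.*

*Proof.* Let $P$ be the Hopf subalgebra generated by $U_c$ and $E_c$. The tensor identity gives $\tilde L\otimes A\cong U\otimes_P(\mathbb Cv\otimes A)$. The left side of the bijection is thus the space of contravariant pairings between the modules induced from $\mathbb Cv\otimes A$ and $\mathbb Cv\otimes A'^\vee$. Since $U\cong\sigma(P)\otimes_{U_c}P$, restriction identifies these with the $U_c$-contravariant pairings between the inducing modules. This gives the bijection.

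Suppose that $\bar\phi$ vanishes on $A_{\le s}$. Then $\phi(v\otimes A_{\le s})$ is stable under the $E_i$ and is killed by $v^*\otimes1$. But $v^*\otimes1$ kills no nonzero highest weight vector, because $\tilde L^\vee$ has only one highest weight line. Hence $\phi(v\otimes A_{\le s})=0$. The $F_i$ generate all of depth $\le s$ from $v\otimes A_{\le s}$, so $\phi$ vanishes there. The converse is clear. ∎

### 4.2 Full modules

**Proposition 4.2.** *If $q$ is not a root of unity, then $L=L(a\varpi_c)$ is full for every $a\in\mathbb C$.*

*Proof.* Let $G$ be simple and let $f\colon L\to L\otimes G$ be nonzero. By Lemma 4.1, $\operatorname{Hom}_U(L,L\otimes G)$ embeds in the space of $U_c$-invariants of $G$. By the classical branching rule, this space is one-dimensional and $G=L(\nu-w_0\nu)$ for a partition $\nu$ with at most $\min(c,n-c)$ parts. So it suffices to find one nonzero tangle map $L\to L\otimes G$.

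First we show that the type $\nu$ occurs in $L$. Let $\delta\colon L\to L$ be the coefficient in $f$ of the highest weight vector of $G$. It is nonzero because $G$ is simple, and it commutes with every $F_i$. Therefore $\delta v$ is nonzero, has weight $a\varpi_c-\nu+w_0\nu$, and is killed by $F_i$ for $i\ne c$. It is a lowest weight vector of type $\nu$.

Let $L_p$ be the part of $L$ of degree $p$ in $F_c$. Consider the coefficients
$$(1\otimes\eta)\check R_{V,L}(y\otimes m),\qquad y\in V_-,\quad m\in L_p,\quad \eta\in V_+^*.$$
They span a $U_c$-submodule of $L_{p+1}$. Taking $y=e_{c+1}$ and $\eta=e_c^*$ shows that this submodule contains $F_cL_p$, so it equals $L_{p+1}$. By induction and cabling, $L_p$ is spanned by the coefficients
$$(1\otimes\eta)\check R_{V^p,L}(y\otimes v),\qquad y\in V_-^{\otimes p},\quad\eta\in(V_+^{\otimes p})^*.$$

Take $p=|\nu|$ and decompose $V^p$. The coefficients from a summand $L(\nu')$ form the image of a $U_c$-map out of $S_{\nu'}(V_-)\otimes\mathbb Cv\otimes S_{\nu'}(V_+)^*$. Since the type $\nu$ occurs in $L_p$, this map is nonzero for $\nu'=\nu$. Its source is simple, so it is injective. In particular, the coefficient from the lowest weight vector $y_-$ of $L(\nu)$ to its highest weight vector $y_+$ is nonzero.

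The same holds for $\check R^2_{L,L(\nu)}$, because $\check R_{L,L(\nu)}(v\otimes y_-)$ is a nonzero multiple of $y_-\otimes v$. So the tangle map
$$\widehat{\check R^2_{L,L(\nu)}}\colon L\to L\otimes L(\nu)\otimes L(\nu)^*$$
has a nonzero coefficient at $y_+\otimes y_-^*$. This vector spans the highest weight space of $L(\nu)\otimes L(\nu)^*$, of weight $\nu-w_0\nu$. Projecting onto the summand $G$ gives a nonzero tangle map. ∎

**Proposition 4.3.** *If $q^2$ has order $\ell$ and $a+c\le\ell$, then the Weyl module of highest weight $(a^c)$ is simple, is a summand of $V^{ac}$, and is full.*

*Proof.* We prove the corresponding statement for every partition inside $(a^c)$, by adding boxes. For the empty partition it is Schur–Weyl duality.

Let $L'$ and $L$ be the Weyl modules before and after adding a box of content $i$. Then $-c<i<a$. Every other addable box of either partition has content in $[-c,a]$ and different from $i$, hence different from $i$ modulo $\ell$. So $L$ is the generalized $q^{2i}$-eigenspace of $Z_1$ on $L'\otimes V$. It is therefore a tilting Weyl module, and so is simple. The projection $e$ onto $L$ is a polynomial in $Z_1$, and $Z_2-q^{2i}$ is invertible on $L\otimes V$.

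Let $H'$ be generated by $T_2,\dots,T_m$. Our inductive hypothesis is that $\operatorname{End}_U(L'\otimes V^{m+1})$ is generated by the $Z_j^{\pm1}$ and $T_j$, so that it equals
$$\mathbb C[Z_1^{\pm1},\dots,Z_{m+1}^{\pm1}]\,(H'+H'T_1H').$$
The idempotent $e$ commutes with $H'$ and with the $Z_j$. The relation $T_1Z_2=Z_1T_1+\xi Z_2$ gives
$$eT_1e\,(Z_2-q^{2i})=\xi Z_2e,$$
so $eT_1e$ is a polynomial in $Z_2e$. Hence $\operatorname{End}_U(L\otimes V^m)$ is generated by $H'$ and $Z_2^{\pm1}=(\check R^2_{L,V})^{\pm1}$. ∎

Suppose again that $q$ is not a root of unity, and let $\mathcal M(\lambda)$ be the Verma module. Call $\lambda$ *dominant* if
$$q^{2(\lambda_i-\lambda_j+j-i)}\notin\{q^{-2},q^{-4},\dots\}\qquad\text{for all }i<j.$$
Then no higher weight is linked to $\lambda$. Consequently $\operatorname{Hom}_U(\mathcal M(\lambda),-)$ is exact, and $\operatorname{Hom}_U(\mathcal M(\lambda),A)\cong(A/\sum_iF_iA)_\lambda$.

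The next statement is a version of a theorem of [JL]. We include a proof, in the style of [Su, OR], that applies to our values of $q$.

**Proposition 4.4.** *If $\mu$ is dominant, then $\mathcal M(\mu)$ is full.*

*Proof.* Let $m=rn$ and $\lambda=\mu+r\varpi_n$. Let $C$ be the space of highest weight vectors of weight $\lambda$ in $\mathcal M(\mu)\otimes V^m$. It is a module for the affine Hecke algebra of type A generated by the $Z_i^{\pm1}$ and $T_i$. Passing to coinvariants identifies $C$ with the weight space $(V^m)_{r\varpi_n}$, which the $T_i$ generate from $y=e_1^{\otimes r}\otimes\dots\otimes e_n^{\otimes r}$.

The $Z_i$ preserve the lexicographic Verma filtration of $\mathcal M(\mu)\otimes V^m$, and $y$ is the first monomial of its weight. So $y$ is an eigenvector for the $Z_i$. Comparing dimensions shows that $C$ is induced from the one-dimensional modules attached to the segments
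$$\Sigma_j=(q^{2(\mu_j-j+1)},\dots,q^{2(\mu_j-j+r)}),\qquad j=1,\dots,n.$$

We use two facts about such induced modules, valid when $q$ is not a root of unity [Ze, Ro, KL]. Adjacent segments in different cosets of $q^{2\mathbb Z}$ can be interchanged, and a module induced from equal segments is irreducible. Group the segments by cosets. By dominance, their starting points weakly decrease within each coset. Let $\gamma$ be their concatenation in this order.

The weights of $C$ are the shuffles of the segments, and a shuffle equal to $\gamma$ only permutes equal segments. So the generalized weight space $C_\gamma$ lies in the irreducible outer product of the modules induced from equal segments. Hence every nonzero vector of $C_\gamma$ generates $C$.

Choose a copy of $\det^r$ in $V^m$ that is not isotropic. Its product with the highest weight vector of $\mathcal M(\mu)$ is a vector $u\in C$ with $\langle u,u\rangle\ne0$. If the submodule generated by $u$ did not meet $C_\gamma$, it would be orthogonal to $C_\gamma$ and hence to $C$. This is impossible, so $u$ generates $C$.

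Thus every map $\mathcal M(\mu)\otimes\det^r\to\mathcal M(\mu)\otimes V^m$ is a tangle map. Every simple $G$ with weights in the root lattice is a summand of $V^{rn}\otimes\det^{-r}$ for some $r$, so $\mathcal M(\mu)$ is full. ∎

## 5. The centralizer of tensor space

In this section we combine the two poles. Call an endomorphism of $\mathbb T_k$ *finite* if it has the form $(1_M\otimes g)(f\otimes1)$, where $G$ is a mixed tensor module and
$$f\colon M\to M\otimes G,\qquad g\colon G\otimes N\otimes V^k\to N\otimes V^k$$
are $U$-maps.

**Lemma 5.1.** *If $M$ and $N$ are full, then every finite endomorphism lies in $\mathcal A_k$.*

*Proof.* Conjugation by the braiding with $N$ takes tangle maps for the pole $M$ to tangle maps for the two poles, as one checks on generators. So $(1\otimes\check R_{G,N})(f\otimes1_N)$ is a tangle map. Since $N$ is full, so is $1_M\otimes g(\check R_{G,N}^{-1}\otimes1)$. Compose these and apply Proposition 3.2. ∎

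**Theorem 5.2.** *Assume (A) or (B). Every $U$-endomorphism of $\mathbb T_k$ agrees, on any given finite set of weight spaces, with an element of $\mathcal A_k$. If $M$ or $N$ is finite-dimensional, then $\operatorname{End}_U(\mathbb T_k)=\mathcal A_k$. This equality also holds when $q$ is not a root of unity and the other module has an exceptional highest weight.*

*Proof.* Both modules are full, by Propositions 4.2 and 4.3. If $M$ is finite-dimensional, then bending strands shows that every endomorphism is finite, with $G=M^*\otimes M$. If $N$ is finite-dimensional, take $G=B\otimes B^*$ with $B=N\otimes V^k$. Lemma 5.1 finishes these cases.

By Lemma 2.1, it remains to treat two simple parabolic Verma modules. Use the braiding to place $V^k$ in the middle. For arbitrary $a',b'\in\mathbb C$, put $\tilde M_{a'}=\tilde L(a'\varpi_c)$, $\tilde N_{b'}=\tilde L(b'\varpi_d)$, and
$$\mathcal H(a',b')=\operatorname{Hom}_U\big(\tilde M_{a'}\otimes V^k\otimes\tilde N_{b'},\ \tilde M_{a'}^\vee\otimes V^k\otimes\tilde N_{b'}^\vee\big).$$
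Then $\mathcal H(a,b)\cong\operatorname{End}_U(\mathbb T_k)$. Call an element of $\mathcal H(a',b')$ finite if it equals $(1\otimes g)(f\otimes1)$ for some
$$f\colon\tilde M_{a'}\to\tilde M_{a'}^\vee\otimes G,\qquad g\colon G\otimes V^k\otimes\tilde N_{b'}\to V^k\otimes\tilde N_{b'}^\vee.$$

The target of the bijection in Lemma 4.1 does not depend on the highest weight of $\tilde L$. Applying the lemma first on the left and then on the right gives isomorphisms
$$\mathcal H(a,b)\cong\mathcal H(a',b)\cong\mathcal H(a',b').\tag{5.1}$$
They preserve vanishing in depth $\le s$. They also preserve finiteness. Indeed, the left restriction of $(1\otimes g)(f\otimes1)$ is $g(\bar f\otimes1)$, and $\bar f$ runs through $\operatorname{Hom}_{U_c}(\mathbb C,G)$ for every $a'$. Likewise the right restriction is $(1\otimes\bar g)(f\otimes1)$, and $\bar g$ runs through $\operatorname{Hom}_{U_d}(G\otimes V^k,V^k)$ for every $b'$.

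Fix $\phi\in\mathcal H(a,b)$ and $s\ge0$. Choose integers $a',b'\ge s$, and let $\phi'\in\mathcal H(a',b')$ correspond to $\phi$. In depth $\le s$, both the source and the target of $\phi'$ agree with the finite-dimensional semisimple module
$$A=L(a'\varpi_c)\otimes V^k\otimes L(b'\varpi_d).$$
So $\phi'$ acts on each space of highest weight vectors of $A$ of depth $\le s$. By semisimplicity, these actions extend to some $\psi\in\operatorname{End}_U(A)$, and $\psi$ agrees with $\phi'$ in depth $\le s$.

The endomorphism $\psi$ is finite, by the first paragraph. Composing it with the maps $\tilde L\to L\to\tilde L^\vee$ on both poles gives a finite element of $\mathcal H(a',b')$ that agrees with $\phi'$ in depth $\le s$. Carry this element back by (5.1) and apply Lemma 5.1. ∎

## 6. Irreducible $H_k$-modules in $M\otimes N\otimes V^{\otimes k}$

We now identify the $H_k$-modules in tensor space. Sections 6.1 and 6.2 assume (A) or (B).

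### 6.1 The modules $B_k^\lambda$ and $D_k^\lambda$

Let $I\subseteq\{c,d\}$ contain $c$ if $\dim M=\infty$, and $d$ if $\dim N=\infty$. Call $\lambda$ *$I$-dominant* if $\lambda_i-\lambda_{i+1}\in\mathbb Z_{\ge0}$ for all $i\notin I$. Let $\Delta(\lambda)$ be the corresponding parabolic Verma module, or the Weyl module if $I=\emptyset$, and let $\nabla(\lambda)=\Delta(\lambda)^\vee$.

We use the standard highest weight theory of the corresponding parabolic category; see [AM, AST]. One has $\operatorname{Ext}^1(\Delta(\lambda),\nabla(\mu))=0$. A finite length module with both a $\Delta$-filtration and a $\nabla$-filtration is a direct sum of indecomposable tilting modules $T(\lambda)$. There are maps $\Delta(\lambda)\hookrightarrow T(\lambda)\twoheadrightarrow\nabla(\lambda)$, where the first has $\Delta$-filtered cokernel and the second has $\nabla$-filtered kernel.

Level $0$ of the *Bratteli diagram* is the set $\mathcal P^{(0)}$ of weights
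$$a\varpi_c+b\varpi_d+\sum_i\mu_i(\varepsilon_{c+i}-\varepsilon_{d+1-i}).\tag{6.1}$$
Here $\mu$ is a partition with at most $\min(d,n-c)$ parts. We require $\mu_1\le a$ if $\dim M<\infty$, and $\mu_1\le b$ if $\dim N<\infty$. The edges are the steps $\nu\to\nu+\varepsilon_j$ between $I$-dominant weights, labeled by the *shifted content*
$$\nu_j+1-j-\tfrac12(a-c+b-d).$$
Let $\mathcal T_k^\lambda$ be the set of paths of length $k$ from $\mathcal P^{(0)}$ to $\lambda$, and let $x(S)$ be the sequence of labels of a path $S$.

**Lemma 6.1.** *$\mathbb T_k$ is a direct sum of modules $T(\mu)$. The generalized weights of $B_k^\lambda$, with multiplicity, are the $x(S)$ for $S\in\mathcal T_k^\lambda$.*

*Proof.* We first show that $M\otimes N$ has a $\Delta$-filtration with one factor for each weight in (6.1). If both modules are finite-dimensional, then $M\otimes N$ is a summand of a tensor power of $V$. The claim is then the product rule for rectangular Schur functions [DR, Proposition 5.3]. If exactly one is finite-dimensional, the tensor identity reduces the claim to restricting a rectangular module to a Levi subalgebra. The Littlewood–Richardson rule gives (6.1).

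If both are Verma modules, the tensor identity gives
$$(M\otimes N)\Big/\sum_iF_i(M\otimes N)\ \cong\ \mathbb Cv\otimes\Big(N\Big/\sum_{i\ne c}F_iN\Big).$$
Up to a shift of weights, the right side does not depend on $b$. Up to any given depth it can be computed from $L(b'\varpi_d)$ for a large integer $b'$. So it has one basis vector for each weight in (6.1). Hence $M\otimes N$ has a filtration by quotients of the corresponding $\Delta(\nu)$. By the Cauchy identity, $\operatorname{ch}(M\otimes N)=\sum_\nu\operatorname{ch}\Delta(\nu)$, so none of these quotients is proper.

Next, $\Delta(\nu)\otimes V$ has a filtration with one factor for each edge leaving $\nu$. Thus $\mathbb T_k$ has a $\Delta$-filtration indexed by paths, and $W_i$ acts on the factor indexed by $S$ as $-q^{2x_i(S)}$. Each component of $\mathbb T_k$ with a fixed central character has finite length. The $W_i$ are self-adjoint, so their generalized eigenspaces in these components are self-dual, and hence tilting. For a tilting module $T$ one has $\dim\operatorname{Hom}_U(\Delta(\lambda),T)=(T:\Delta(\lambda))$. Both statements follow. ∎

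**Theorem 6.2.** *Assume (A) or (B).*

*(a) Every vector of $B_k^\lambda$ outside the radical generates $B_k^\lambda$ as an $H_k$-module. In particular, $D_k^\lambda$ is zero or irreducible.*

*(b) $\mathbb T_k\cong\bigoplus_\lambda T(\lambda)^{\oplus\dim D_k^\lambda}$, and the nonzero $D_k^\lambda$ are pairwise nonisomorphic $\mathcal A_k$-modules.*

*(c) In the Grothendieck group of $H_k$-modules,*
$$[B_k^\lambda]=\sum_\mu\,(T(\mu):\Delta(\lambda))\,[D_k^\mu].$$

The matrix in (c) is unitriangular. Together with Lemma 6.1, it therefore determines the weights of every $D_k^\lambda$.

*Proof.* Let $T$ be the component of $\mathbb T_k$ with the central character of $\lambda$. It is generated by finitely many weight spaces, so $\mathcal A_k$ maps onto $\operatorname{End}_U(T)$ by Theorem 5.2. Since $\mathcal Z_k$ acts on $B_k^\lambda=\operatorname{Hom}_U(\Delta(\lambda),T)$ by scalars, the $H_k$-submodules of $B_k^\lambda$ are its $\operatorname{End}_U(T)$-submodules.

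A vector $v\in B_k^\lambda$ lies outside the radical exactly when some map $T\to\nabla(\lambda)$ is nonzero on $v$. By the vanishing of $\operatorname{Ext}^1$, such a map lifts to $\pi\colon T\to T(\lambda)$. Then $\pi v$ spans the highest weight space of $T(\lambda)$. Likewise, any $w\in B_k^\lambda$ extends to a map $\iota\colon T(\lambda)\to T$. So $\iota\pi v$ is a nonzero multiple of $w$, which proves (a).

Taking $w=v$, the endomorphism $\pi\iota$ of $T(\lambda)$ is nonzero on the highest weight space, and so it is invertible. Apply this observation to a single summand $T(\mu)$ of $T$, with projection $e_\mu$. It shows that $e_\mu D_k^\lambda$ is zero for $\mu\ne\lambda$ and one-dimensional for $\mu=\lambda$. Thus $D_k^\mu$ is the simple $\operatorname{End}_U(T)$-module attached to the primitive idempotent $e_\mu$, which gives (b). Its multiplicity in $B_k^\lambda$ is
$$\dim e_\mu B_k^\lambda=\dim\operatorname{Hom}_U(\Delta(\lambda),T(\mu))=(T(\mu):\Delta(\lambda)).\qquad∎$$

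### 6.2 Finite-dimensional rectangles

We recall the notation of [DR, §3]. The positive roots are $\varepsilon_i$ and $\varepsilon_j\pm\varepsilon_i$ for $i<j$, and $R(w)$ is the inversion set of $w\in\mathcal W_0$. For $\mathbf c=(c_1,\dots,c_k)$ with $0\le c_1\le\dots\le c_k$, let $Z(\mathbf c)$ be the set of positive roots vanishing on $\mathbf c$. Let $P(\mathbf c)$ consist of the $\varepsilon_i$ with $c_i\in\{\pm r_1,\pm r_2\}$ and the $\varepsilon_j\pm\varepsilon_i$ with value $\pm1$ on $\mathbf c$. For $J\subseteq P(\mathbf c)$, put
$$\mathcal F^{(\mathbf c,J)}=\{w\in\mathcal W_0\mid R(w)\cap Z(\mathbf c)=\emptyset,\ R(w)\cap P(\mathbf c)=J\}.$$
For a path $S$, let $\mathbf c$ list the $|x_i(S)|$ in increasing order. Let $w_S$ be the shortest element with $w_S\mathbf c=x(S)$, and let $J=R(w_S)\cap P(\mathbf c)$.

**Corollary 6.3.** *Let $q$ not be a root of unity, let $a,b\in\mathbb Z_{\ge0}$ be arbitrary, and suppose $\mathcal T_k^\lambda\ne\emptyset$. Then $B_k^\lambda$ is irreducible and calibrated. The pair $(\mathbf c,J)$ does not depend on $S\in\mathcal T_k^\lambda$, and $S\mapsto w_S$ is a bijection $\mathcal T_k^\lambda\to\mathcal F^{(\mathbf c,J)}$.*

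*There is a basis $\{v_w\mid w\in\mathcal F^{(\mathbf c,J)}\}$ of $B_k^\lambda$ such that, with $x=w\mathbf c$,*
$$W_iv_w=-q^{2x_i}v_w,\qquad T_iv_w=f_i(x)v_w+\sqrt{g_i(x)}\,v_{s_iw}.$$
*Here $v_{s_iw}=0$ if $s_iw\notin\mathcal F^{(\mathbf c,J)}$. If $x_1=0$, the formula for $T_0$ is replaced by $Y_1v_w=q^{-2d}v_w$.*

These are the formulas for the modules $H_k^{(z,\mathbf c,J)}$ of [DR], except that $(\mathbf c,J)$ need no longer be a skew local region.

*Proof.* Tensor space is semisimple, so $B_k^\lambda=D_k^\lambda$ is irreducible. The removable boxes of a partition have distinct contents, so a path is determined by $\lambda$ and its labels. By Lemma 6.1 the generalized weight spaces are one-dimensional. They are mutually orthogonal, and hence not isotropic.

The rest follows the intertwiner method of [Ra]. Fix $S$ and put $\mathcal F=\mathcal F^{(\mathbf c,J)}$. Let $w\in\mathcal F$, and let $v\ne0$ have weight $x=w\mathbf c$. For each $i$ there are three cases.

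- If $s_ix\ne x$ and $g_i(x)\ne0$, then $s_iw\in\mathcal F$ and $\tau_iv\ne0$.
- If $s_ix\ne x$ and $g_i(x)=0$, then $s_iw\notin\mathcal F$. Here $\langle\tau_iv,\tau_iv\rangle=g_i(x)\langle v,v\rangle=0$, so $\tau_iv=0$.
- If $s_ix=x$, then $s_iw\notin\mathcal F$. Here $T_i$ preserves $\mathbb Cv$, since it commutes with the $s_i$-invariant Laurent polynomials in the $W_j$.

The chambers indexed by $\mathcal F$ fill a convex region, so any two of them are joined by steps of the first kind. By irreducibility, the weights of $B_k^\lambda$ are exactly the $w\mathbf c$ with $w\in\mathcal F$. These are distinct, because each such $w$ is shortest in its coset modulo the stabilizer of $\mathbf c$. This proves the claims about $(\mathbf c,J)$ and the bijection.

Fix a square root function on $\mathbb C$. Starting from a vector of weight $x(S)$, define $v_w$ by applying the operators $\tau_i/\sqrt{g_i}$ along a reduced word for $ww_S^{-1}$. Convexity keeps every step inside $\mathcal F$, and the braid relations make the result independent of the word. This gives the stated formulas in the first two cases.

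Consecutive boxes have different contents, so the third case requires $i=0$ and $x_1=0$. Consider the first box of a path.

- In a row $j\le d$, it has $2x_1\ge|a-b|+(c-d)+2>0$, by (6.1).
- In a row $j>c$, it has $2x_1\le-|a-b|-(c-d)$. Here $x_1=0$ would force $a=b$, $c=d$, $j=c+1$ and $\mu_1=a$. But then rows $c$ and $c+1$ have equal length, and the box is not addable.

So the box is in row $d+1\le c$ and column $a+1$. In any constituent of $L(a^c)\otimes L(b+1,b^{d-1})$, column $a+1$ has at most $d$ boxes. Hence the constituent in question lies in $M\otimes L(b^d,1)$, where $Y_1$ acts by $q^{-2d}$. ∎

### 6.3 Arbitrary simple modules in category $\mathcal O$

The next theorem is a two pole counterpart of the irreducibility theorems of [Su, OR]. The highest weights of $M$ and $N$ need not be rectangular.

**Theorem 6.4.** *Let $q$ not be a root of unity. Let $M$ and $N$ be any simple highest weight modules such that $\check R^2_{M,V}$ and $\check R^2_{N,V}$ satisfy quadratic equations. If $\lambda$ is dominant, then $B_k^\lambda$ is zero or an irreducible $H_k$-module.*

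*Proof.* Let $v,w\colon\mathcal M(\lambda)\to\mathbb T_k$ be $U$-maps with $v\ne0$. Let $\mathbb T'$ be the sum of the images of the maps $\phi(v\otimes1_G)$, over all $G$ and all tangle maps $\phi\colon\mathbb T_k\otimes G\to\mathbb T_k$. We claim that $\mathbb T'=\mathbb T_k$.

By bending strands, every tangle map $\mathbb T_k\otimes G\to\mathbb T_k\otimes G'$ takes $\mathbb T'\otimes G$ into $\mathbb T'\otimes G'$. The map $\mathrm{ev}'\otimes1\colon V^k\otimes(V^k)^*\otimes V^k\to V^k$ therefore shows that $\mathbb T'$ is stable under $1\otimes\operatorname{End}_{\mathbb C}(V^k)$. So $\mathbb T'=A\otimes V^k$ for a nonzero submodule $A\subseteq M\otimes N$. It follows that $A\otimes G$ is stable under $1\otimes\check R^2_{N,G}$.

Take $G=L(\nu)$ for a partition $\nu$ with $\nu_1>\dots>\nu_n$, and let $y$ be its lowest weight vector. The coefficient of $\check R^2_{N,G}$ from $y$ to $y$ is the operator $q^{2\langle\mathrm{wt},w_0\nu\rangle}$ on $N$. As $\nu$ varies, these operators separate the weights of $N$. On each weight space of $N$, the coefficients from $y$ to $E_iy$ and from $E_iy$ to $y$ are nonzero multiples of $F_i$ and $E_i$. So $A$ is stable under $1\otimes U$. By the coproduct formulas it is also stable under $U\otimes1$. Since $M$ and $N$ are simple, $A=M\otimes N$, which proves the claim.

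By exactness of $\operatorname{Hom}_U(\mathcal M(\lambda),-)$, we can now write $w=\phi(v\otimes1)f$ with $\phi$ a tangle map and $f\colon\mathcal M(\lambda)\to\mathcal M(\lambda)\otimes G$. By Proposition 4.4, $f$ is a tangle map for the pole $\mathcal M(\lambda)$. Replace $\check R^2_{\mathcal M(\lambda),V}$ by $Z_{k+1}$ in an expression for $f$. This gives a tangle map $f'\colon\mathbb T_k\to\mathbb T_k\otimes G$, and $f'v=(v\otimes1)f$ by naturality.

Thus $w=\phi f'v$, and $\phi f'\in\mathcal A_k$ by Proposition 3.2. Since $\mathcal Z_k$ acts on $B_k^\lambda$ by scalars, $w\in H_kv$. ∎

### 6.4 Two reducible examples

**Example 1.** Let $q$ not be a root of unity, and let $n=4$ and $M=N=L(-\varpi_2)$. This is the smallest exceptional case. We show that $D_3^\lambda$ is reducible for $\lambda=(-1,-2,1,1)$.

Take $I=\{2\}$. Write $[y_1,y_2|y_3,y_4]$ for the character of $\Delta(y-(3,2,1,0))$, read as $0$ if $y_1=y_2$ or $y_3=y_4$. Thus $\lambda$ corresponds to $[2,0|2,1]$.

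A direct calculation with the Serre relations shows that
$$(q+q^{-1})^2F_2F_1F_3F_2v-F_1F_3F_2^2v$$
is a nonzero highest weight vector in $\tilde L(-\varpi_2)$. There is only one other $I$-dominant weight linked to $-\varpi_2$. Hence $\operatorname{ch}M=[2,1|1,0]-[1,0|2,1]$, and by (2.5) the types in $M$ are the one-row partitions. Multiplying characters and separating central characters gives $M\otimes N=\bigoplus_{j\ge0}\Theta_j$, where
$$\operatorname{ch}\Theta_0=[1,0|1,0],\qquad\operatorname{ch}\Theta_j=[1,-j|j+1,0]-[0,-j|j+1,1]\quad(j\ge1).$$

Tensoring with $V$ and taking the generalized eigenspace of shifted content $i$ is an exact functor. On characters it raises one entry equal to $i$ by $1$, in all possible ways.

Let $A_x$ be the summand of $\mathbb T_3$ with generalized weight $x$ and the central character of $\lambda$. If $x$ is a permutation of $(1,0,-1)$, only $\Theta_1$ contributes to $A_x$. No $\Theta_j$ contributes to $A_{(-1,0,-1)}$. Raising entries in $\operatorname{ch}\Theta_1$ gives the following characters.

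| $x$ | after one step | after two steps | $\operatorname{ch}A_x$ |
|---|---|---|---|
| $(1,0,-1)$ | $[2,-1\vert2,0]$ | $[2,-1\vert2,1]$ | $[2,0\vert2,1]$ |
| $(-1,0,1)$ | $[1,0\vert2,0]$ | $[1,0\vert2,1]$ | $[2,0\vert2,1]$ |
| $(0,1,-1)$ | $0$ | $0$ | $0$ |
| $(1,-1,0)$ | $[2,-1\vert2,0]$ | $[2,0\vert2,0]$ | $[2,1\vert2,0]+[2,0\vert2,1]$ |

Each $A_x$ is an orthogonal summand of $\mathbb T_3$. The first two rows show that $D_3^\lambda$ has one-dimensional weight spaces at $(1,0,-1)$ and $(-1,0,1)$. Let $u$ span the first. Then $\tau_0u=0$ because $A_{(-1,0,-1)}=0$, and $\tau_1u=0$ by the third row.

The standard module with character $[2,-1|2,0]$ is simple, since its weight is minimal among the linked $I$-dominant weights. So $A_{(1,-1,0)}$ has a $\Delta$-filtration, in which $\Delta(\lambda)$ occurs once. Its coinvariants of weight $\lambda$ therefore have dimension at most one, and so does the $(1,-1,0)$ weight space of $D_3^\lambda$. The form on that weight space is nondegenerate, while
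$$\langle\tau_2u,\tau_2u\rangle=g_2(1,0,-1)\langle u,u\rangle=0.$$
Hence $\tau_2u=0$, and $\mathbb Cu$ is a proper nonzero $H_3$-submodule of $D_3^\lambda$.

The density statement of Theorem 5.2 also fails here. The summands $A_{(1,0,-1)}$ and $A_{(-1,0,1)}$ are both isomorphic to $L(\lambda)$, and an endomorphism exchanging them does not preserve $\mathbb Cu$.

**Example 2.** Let $q$ have odd order $\ell\ge3$, and let $n=2$, $M=L(\ell\varpi_1)$ and $N=\mathbb C$. Then $a+c=\ell+1$. Label simple modules by their $\mathfrak{sl}_2$ highest weights.

By Steinberg's tensor product theorem, $M\otimes V$ is simple, so $H_k$ acts through the $T_i$. For $k=3\ell-1$, the module $V^k$ has the simple projective summands $L(\ell-1)$ and $L(3\ell-1)$. Their isotypic components are direct summands, and they are stable under the $T_i$. Moreover,
$$M\otimes L(\ell-1)\cong L(2\ell-1),\qquad M\otimes L(3\ell-1)\cong L(4\ell-1)\oplus L(2\ell-1).$$
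So the multiplicity space of $L(2\ell-1)$ is decomposable. The bound in (B) therefore cannot be replaced by $\ell+1$.

## References

[AM] H. H. Andersen and V. Mazorchuk, *Category $\mathcal O$ for quantum groups*, J. Eur. Math. Soc. 17 (2015).

[AST] H. H. Andersen, C. Stroppel and D. Tubbenhauer, *Cellular structures using $U_q$-tilting modules*, Pacific J. Math. 292 (2018).

[AS] T. Arakawa and T. Suzuki, *Duality between $\mathfrak{sl}_n(\mathbb C)$ and the degenerate affine Hecke algebra*, J. Algebra 209 (1998).

[BG] J. Bernstein and S. Gelfand, *Tensor products of finite and infinite dimensional representations of semisimple Lie algebras*, Compositio Math. 41 (1980).

[BDDMP] C. Bowman, Z. Daugherty, M. De Visscher, R. Muth and L. Poulain d'Andecy, *The orientifold Temperley–Lieb algebra*, arXiv:2601.04012.

[Br] J. Brundan, *Representations of the oriented skein category*, arXiv:1712.08953.

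[BK] J. Brundan and A. Kleshchev, *Schur–Weyl duality for higher levels*, Selecta Math. 14 (2008).

[CGJS] D. Chernyak, A. M. Gainutdinov, J. L. Jacobsen and H. Saleur, *Algebraic Bethe ansatz for the open XXZ spin chain with non-diagonal boundary terms via $U_q\mathfrak{sl}_2$ symmetry*, arXiv:2212.09696.

[CGS] D. Chernyak, A. M. Gainutdinov and H. Saleur, *$U_q\mathfrak{sl}_2$-invariant non-compact boundary conditions for the XXZ spin chain*, arXiv:2207.12772.

[Da] Z. Daugherty, *Degenerate two-boundary centralizer algebras*, arXiv:1007.3950.

[DR] Z. Daugherty and A. Ram, *Two boundary Hecke algebras and combinatorics of type C*, arXiv:1804.10296.

[DPS] J. Du, B. Parshall and L. Scott, *Quantum Weyl reciprocity and tilting modules*, Comm. Math. Phys. 195 (1998).

[Ji] M. Jimbo, *A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986).

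[JL] A. Joseph and G. Letzter, *Verma module annihilators for quantized enveloping algebras*, Ann. Sci. École Norm. Sup. 28 (1995).

[KM] J. Kåhrström and V. Mazorchuk, *A new approach to Kostant's problem*, arXiv:0712.3117.

[KST] E. Karolinsky, A. Stolin and V. Tarasov, *Equivariant quantization of Poisson homogeneous spaces and Kostant's problem*, arXiv:0908.0349.

[KL] D. Kazhdan and G. Lusztig, *Proof of the Deligne–Langlands conjecture for Hecke algebras*, Invent. Math. 87 (1987).

[LV] A. Lacabanne and P. Vaz, *Schur–Weyl duality, Verma modules, and row quotients of Ariki–Koike algebras*, arXiv:2004.01065.

[MS] V. Mazorchuk and C. Stroppel, *Categorification of (induced) cell modules and the rough structure of generalised Verma modules*, Adv. Math. 219 (2008).

[OR] R. Orellana and A. Ram, *Affine braids, Markov traces and the category $\mathcal O$*, arXiv:math/0401317.

[PZ] L. Poulain d'Andecy and M. Zaimi, *Fused Hecke algebra and one-boundary algebras*, arXiv:2306.10937.

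[Ra] A. Ram, *Affine Hecke algebras and generalized standard Young tableaux*, J. Algebra 260 (2003).

[Ro] J. Rogawski, *On modules over the Hecke algebra of a $p$-adic group*, Invent. Math. 79 (1985).

[Su] T. Suzuki, *Rogawski's conjecture on the Jantzen filtration for the degenerate affine Hecke algebra of type A*, Represent. Theory 2 (1998).

[Ze] A. Zelevinsky, *Induced representations of reductive $p$-adic groups II*, Ann. Sci. École Norm. Sup. 13 (1980).
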